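# Cichoń's maximum with $\mathfrak b<\mathfrak s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\mathfrak b<\mathfrak s<\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)$ is consistent with ZFC, which answers a question of Goldstern, Kellner, Mejía and Shelah. In fact, the splitting number can be inserted into Cichoń's maximum at any regular value between $\mathfrak b$ and $\mathrm{non}(\mathcal M)$. We also prove that the reaping number can be inserted at any regular value between $\mathrm{cov}(\mathcal M)$ and $\mathfrak d$. No large cardinals are used.

## Introduction

This paper concerns the position of the splitting and reaping numbers among the cardinals of Cichoń's diagram. A set $x\subseteq\omega$ *splits* $y\in[\omega]^\omega$ iff $y\cap x$ and $y\setminus x$ are both infinite. The *splitting number* $\mathfrak s$ is the least size of a family such that every infinite set is split by one of its members. The *reaping number* $\mathfrak r$ is the least size of a family of infinite sets which no single set splits simultaneously. As usual, $\mathfrak b$, $\mathfrak d$ and $\mathfrak u$ are the bounding, dominating and ultrafilter numbers, and $\mathcal M$ and $\mathcal N$ are the meager and null ideals (see [BaJ] and [Bl]).

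*Cichoń's maximum* is the constellation
$$\aleph_1<\mathrm{add}(\mathcal N)<\mathrm{cov}(\mathcal N)<\mathfrak b<\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)<\mathfrak d<\mathrm{non}(\mathcal N)<\mathrm{cof}(\mathcal N)<\mathfrak c .$$
It was shown consistent from large cardinals in [GKS], and from ZFC alone in [GKMS 1]. Since ZFC proves $\mathfrak s\le\mathrm{non}(\mathcal M)$ and $\mathrm{cov}(\mathcal M)\le\mathfrak r$, the splitting number belongs to the left half of this chain and the reaping number to the right half.

**Results and plan of the paper.** Goldstern, Kellner, Mejía and Shelah [GKMS 2] added $\mathfrak s$ and $\mathfrak r$ to Cichoń's maximum under the restrictions $\mathfrak s\le\mathfrak b$ and $\mathfrak d\le\mathfrak r$. In their closing section they ask whether even the four inequalities' chain $\mathfrak b<\mathfrak s<\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)$ is consistent. Our first result removes the restriction on $\mathfrak s$.

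**Theorem 1.** *It is consistent with ZFC that*
$$\aleph_1<\mathrm{add}(\mathcal N)<\mathrm{cov}(\mathcal N)<\mathfrak b<\mathfrak s<\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)<\mathfrak d=\mathfrak r<\mathrm{non}(\mathcal N)<\mathrm{cof}(\mathcal N)<\mathfrak c .$$

The same construction removes the restriction on $\mathfrak r$, and then it determines $\mathfrak u$ as well.

**Theorem 2.** *It is consistent with ZFC that*
$$\aleph_1<\mathrm{add}(\mathcal N)<\mathrm{cov}(\mathcal N)<\mathfrak b=\mathfrak s<\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)<\mathfrak r=\mathfrak u<\mathfrak d<\mathrm{non}(\mathcal N)<\mathrm{cof}(\mathcal N)<\mathfrak c .$$

Both are instances of the following statement, proved in 3.7.

**Theorem 3.** *Assume GCH. Let*
$$\lambda_1\le\lambda_2\le\lambda_3\le\lambda_4\le\lambda_4'\le\lambda_3'\le\lambda_2'\le\lambda_1'$$
*be uncountable regular cardinals. Let $\chi\in[\lambda_2,\lambda_2']$ be regular, and let $\lambda_c\ge\lambda_1'$ be a cardinal of uncountable cofinality. Then some ccc forcing notion forces*
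$$\mathrm{add}(\mathcal N)=\lambda_1,\quad \mathrm{cov}(\mathcal N)=\lambda_2,\quad \mathfrak s=\lambda_3,\quad \mathrm{non}(\mathcal M)=\lambda_4,$$
$$\mathrm{cof}(\mathcal N)=\lambda_1',\quad \mathrm{non}(\mathcal N)=\lambda_2',\quad \mathfrak r=\lambda_3',\quad \mathrm{cov}(\mathcal M)=\lambda_4',$$
$$\mathfrak b=\min\{\chi,\lambda_3\},\quad \mathfrak d=\max\{\chi,\lambda_3'\},\quad \mathfrak c=\lambda_c .$$

The preservation theory is developed in §1. In §2 we construct the two kinds of Mathias–Prikry forcing that we need, and in §3 we build the model. §4 explains two features of the method and lists some questions.

**Motivation and method.** Shelah [Sh] proved the consistency of $\mathfrak b<\mathfrak s$. Models with a large gap were obtained by Brendle and Fischer [BF] and by Dow and Shelah [DS], using the matrix iterations of Blass and Shelah [BS]. These iterations force cofinally often with Mathias–Prikry forcing for an ultrafilter on the *whole* current model. Each such step makes the earlier reals meager, so the result satisfies $\mathfrak s=\mathrm{non}(\mathcal M)=\mathrm{cov}(\mathcal M)$.

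To separate these cardinals we use ultrafilters on *small* families of sets. When such an ultrafilter lives in a submodel, the new step is a product of Mathias–Prikry forcing with the rest of the iteration. The difficulty is that a product may add a dominating real although neither factor does.

Brendle and Judah [BrJ, §1] deal with this difficulty for the square of the random algebra. They equip a p.o. with a *height function*, that is, a map into $\omega$ which does not decrease when conditions are strengthened. They then require the conditions of bounded height to behave like a compact set. This gives the finite cover property

$(*)$ for every $m$, every maximal antichain has a finite subset such that each condition of height $\le m$ is compatible with one of its members.

A ccc p.o. with $(*)$ preserves unbounded families. Unlike this conclusion, their compactness requirement passes to products.

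Our construction resembles theirs in two places. Our forcing for increasing $\mathrm{non}(\mathcal M)$ carries a height function of their kind (2.1). For $\mathfrak s$ we need a different tool, because no p.o. with $(*)$ adds an unsplit real (4.1). We write the forcing as a union of subalgebras and require every condition to survive a retraction onto each of them. The retractions play the role of the limit points supplied by compactness. They define height functions (1.2), and a finite cover argument (2.3) produces the ultrafilters. The main point is that *each name has only few images under the retractions*, and that this remains true along the iteration.

Some debts should be recorded. The recursion in 2.2 follows the pattern of the ultrafilter extension lemma of [BS]. Compactness arguments for eventually different reals go back to Miller [Mi]. Limits of conditions in iterations were introduced in [GMS], and $(*)$ reappears as Fréchet-linkedness in [Me] and [BCM]. Items 3.5–3.7 are the submodel method of [GKMS 1], shortened by working with consecutive cardinals.

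**Notation.** Let $B$ be a complete Boolean algebra, with generic filter $G$. We identify a name for a subset of $\omega$ with the element $x\in B^\omega$ given by $x(n)=\|n\in x\|$. Thus $B^\omega$ is a Boolean algebra, and subsets of $\omega$ in $V$ are its $\{0,1\}$-valued elements. Other reals, including Borel codes, are coded by subsets of $\omega$.

*Homomorphisms are only required to preserve finite operations.* We write $\rho x$ for $\rho\circ x$. A *retraction* onto a subalgebra $A$ is a homomorphism into $A$ which is the identity on $A$. We use three standard facts.

(A) There is a retraction of $B$ onto any complete subalgebra (Sikorski's extension theorem).

(B) Let $P\subseteq B$ be closed under finite meets. Suppose every $b>0$ has a *reduction* in $P$, that is, a nonzero $b'\in P$ such that all nonzero elements of $P$ below $b'$ are compatible with $b$. Then the joins of subsets of $P$ form a complete subalgebra.

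(C) If a homomorphism $\rho:B\to B$ satisfies $\rho(b)\ge b$ on a dense subset of a complete subalgebra $A$, then $\rho$ is the identity on $A$. Indeed, $\rho(a)\ge a$ and $\rho(-a)\ge-a$ for all $a\in A$.

## §1 Preserving unbounded families

**1.1** Throughout §§1 and 2 we fix infinite cardinals $\nu<\kappa\le\mu$ such that $\kappa$ and $\mu$ are regular and $\kappa^\nu=\kappa$.

A *system of length $\mu$* on a ccc complete Boolean algebra $B$ consists of the following data.

(I) An increasing sequence $\langle B_\alpha;\ \alpha<\mu\rangle$ of complete subalgebras with union $B$. We call them *rows*.

(II) For each $y\in B^\omega$, a *hull* $O(y)\subseteq B^\omega$ of size $\le\kappa$ with $y\in O(y)$. We demand that $z\in O(y)$ implies $O(z)\subseteq O(y)$, and that $O(y)=\{y\}$ when $y$ is a subset of $\omega$ in $V$.

An *$\alpha$-retraction* is a retraction $\rho$ of $B$ onto $B_\alpha$ such that $\rho y\in O(y)$ for all $y\in B^\omega$. We require:

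(III) For every $\alpha<\mu$ and $b>0$ there is an $\alpha$-retraction $\rho$ with $\rho(b)>0$.

Any set of fewer than $\mu$ elements of $B$ lies in one row. If $\beta\le\alpha$, an $\alpha$-retraction followed by a $\beta$-retraction is a $\beta$-retraction. The closure of a set $S\subseteq B^\omega$ under the Boolean operations and all $\alpha$-retractions ($\alpha<\mu$) has size at most $|S|+\kappa$.

A system on $B'$ *extends* a system on $B$ iff:

- $B$ is a complete subalgebra of $B'$, and $B_\alpha\subseteq B'_\alpha$ for all $\alpha$;
- elements of $B^\omega$ have the same hulls in both systems;
- every $\alpha$-retraction of $B$ extends to an $\alpha$-retraction of $B'$.

A name $y$ for an infinite set is *$\alpha$-marked* iff every $\alpha$-retraction sends $y$ to a finite set of $V$. In this case we put, for $p>0$,
$$h(p)=\min\{n;\ \text{some }\alpha\text{-retraction }\rho\text{ has }\rho(p)>0\text{ and }\rho y\subseteq n\}.$$
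This is a height function. It is used much as in [BrJ, 1.3].

**1.2 Lemma.** *If $y$ is $\alpha$-marked, the following are forced.*

(i) *No infinite set of $V^{B_\alpha}$ is almost contained in $y$.*

(ii) *No function of $V^{B_\alpha}$ dominates the increasing enumeration $c$ of $y$.*

*Proof.* Let $p>0$ and $n\in\omega$, and let $\rho$ witness the value of $h(p)$.

(i) Suppose $z\in B_\alpha^\omega$ names an infinite set and $p\Vdash z\setminus n\subseteq y$. Choose $m\ge\max\{n,h(p)\}$ with $\rho(p)\wedge z(m)>0$. Applying $\rho$ to $p\wedge z(m)\le y(m)$ gives $\rho(p)\wedge z(m)=0$, a contradiction.

(ii) Suppose $\dot f$ is a $B_\alpha$-name and $p\Vdash\forall m\ge n\ (c(m)\le\dot f(m))$. Let $m=\max\{n,h(p)\}$, and choose $k$ with $\rho(p)\wedge\|\dot f(m)=k\|>0$. We have
$$p\wedge\|\dot f(m)=k\|\le\big\|\,|y\cap(k+1)|>m\,\big\|.$$
The right side is a finite Boolean combination of $y(0),\dots,y(k)$. Since $|\rho y|\le m$, it is sent to $0$ by $\rho$. This is again a contradiction. $\square$

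The next three lemmata provide a general procedure for extending systems.

**1.3 Lemma.** *Let $B$ and $\langle B_\alpha\rangle$ satisfy (I). Let $D\subseteq B^\omega$ contain all subsets of $\omega$ in $V$, and let hulls $O(y)\subseteq D$ satisfying (II) be given for $y\in D$. For each $\alpha$ let $Q_\alpha$ be a set of retractions of $B$ onto $B_\alpha$, and put $Q=\bigcup_\alpha Q_\alpha$. Assume:*

(a) *$\rho y\in O(y)$ for all $y\in D$ and $\rho\in Q$;*

(b) *$|\{\rho y;\ \rho\in Q\}|\le\kappa$ for all $y\in B^\omega$;*

(c) *for all $\alpha$ and $b>0$, some $\rho\in Q_\alpha$ has $\rho(b)>0$.*

*Then $O$ can be extended to $B^\omega$ so as to give a system in which all members of $Q_\alpha$ are $\alpha$-retractions.*

*Proof.* Let the new hull of $y$ be the least set which contains $y$, is closed under $Q$, and includes $O(z)$ whenever it contains some $z\in D$. By (b) it has size $\le\kappa$. By (a) it equals $O(y)$ if $y\in D$. The rest of (II) is immediate, and (c) gives (III). $\square$

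**1.4 Lemma.** *Let $B$ and $\langle B_\alpha\rangle$ satisfy (I). Let $\gamma<\mu$ and $|T|\le\nu$, and let $\dot{\mathcal G}$ be a $B_\gamma$-name for a filter base on $T$. Then there is a homomorphism $u:B^T\to B$ such that:*

(i) *$u$ maps $(B_\alpha)^T$ into $B_\alpha$ for all $\alpha\ge\gamma$;*

(ii) *it is forced that $u(z)\in G$ whenever $\{t;\ z(t)\in G\}$ includes a member of $\dot{\mathcal G}$.*

*In particular, $u$ sends the constant function with value $b$ to $b$.*

*Proof.* By recursion on $\alpha\ge\gamma$, choose a $B_\alpha$-name $\dot U_\alpha$ for an ultrafilter on $T$ which includes $\dot{\mathcal G}$ and all earlier $\dot U_\beta$. Each $z\in B^T$ lies in some $(B_\alpha)^T$ with $\alpha\ge\gamma$. Put
$$u(z)=\|\{t;\ z(t)\in G\}\in\dot U_\alpha\|.$$
This does not depend on $\alpha$. $\square$

**1.5 Lemma.** *Let a system on $B$ be given, and let $B$ be a complete subalgebra of a ccc complete algebra $B'$. Let $\gamma<\mu$. Let $\langle B'_\alpha\rangle$ satisfy (I) for $B'$, with $B'_\alpha=B_\alpha$ for $\alpha<\gamma$ and $B'_\alpha\supseteq B_\alpha$ for $\alpha\ge\gamma$.*

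*Let $\langle\pi_t;\ t\in T\rangle$, $|T|\le\nu$, be retractions of $B'$ onto $B$ such that every $b>0$ has $\pi_t(b)>0$ for some $t$. Let $u$ be as in 1.4 for $B'$ and $\gamma$. For $\alpha\ge\gamma$ and an $\alpha$-retraction $\rho$ of $B$, put*
$$\rho^*(b)=u(\langle\rho\pi_t(b);\ t\in T\rangle).$$
*Assume that for every $\alpha\ge\gamma$:*

(i) *each $\alpha$-retraction $\rho$ satisfies $\rho^*(b)\ge b$ on a dense subset of $B'_\alpha$;*

(ii) *for each $b>0$, some $\alpha$-retraction $\rho$ has $\rho^*(b)>0$.*

*Then the system extends to a system on $B'$ with rows $B'_\alpha$.*

*Proof.* Let $\rho$ range over the $\alpha$-retractions of $B$. For $\alpha<\gamma$ let $Q_\alpha$ consist of the maps $\rho\pi_t$. For $\alpha\ge\gamma$ let it consist of the maps $\rho^*$. All these maps are retractions onto $B'_\alpha$; for $\rho^*$ this follows from 1.4(i), assumption (i) and (C). Each of them extends the corresponding $\rho$.

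We apply 1.3 with $D=B^\omega$. Conditions (a) and (c) are clear. For (b), fix $y\in(B')^\omega$. We have $\rho\pi_ty\in O(\pi_ty)$. Moreover, $\rho^*y$ is determined by
$$\langle\rho\pi_ty;\ t\in T\rangle\in\prod_{t\in T}O(\pi_ty),$$
because $u$ depends neither on $\rho$ nor on $\alpha$. So $y$ has at most $\kappa^\nu=\kappa$ images. $\square$

**1.6 Lemma.** *Let $\dot{\mathbb Q}$ be a $B$-name for a ccc preorder on a set $T\in V$ with $|T|\le\nu$. Then every system on $B$ extends to $B'=r.o.(B*\dot{\mathbb Q})$.*

*Proof.* Choose $\gamma$ so that all values $\|t\le q\|$ lie in $B_\gamma$. For $\alpha\ge\gamma$ put $B'_\alpha=r.o.(B_\alpha*\dot{\mathbb Q})$. These are complete subalgebras of $B'$, and by the ccc their union is $B'$. Write $[q]\in B'$ for the value of "$q$ belongs to the generic filter $H$ on $\dot{\mathbb Q}$".

For $t\in T$, take a $B$-name for an ultrafilter on $r.o.(\dot{\mathbb Q})$ containing $t$. It gives a retraction $\pi_t$ of $B'$ onto $B$ with $\pi_t([t])=1$. Hence $\pi_t([q])\ge\|t\le q\|$. Take $u$ for the filter base consisting of the sets $\{t;\ t\le q\}$, $q\in H$.

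If $\alpha\ge\gamma$ and $\rho$ is an $\alpha$-retraction, then $\rho\pi_t(p\wedge[q])\ge\rho(p)\wedge\|t\le q\|$ for all $p\in B$. Therefore
$$\rho^*(p\wedge[q])\ge\rho(p)\wedge[q].$$
This gives (i) and (ii) of 1.5. $\square$

**1.7** *Mathias–Prikry forcing.* For a filter base $W$ of infinite sets, $\mathbb M(W)$ consists of all pairs $(s,A)\in2^{<\omega}\times W$. We put $(t,A')\le(s,A)$ iff $t\supseteq s$, $A'\subseteq A$, and $n\in A$ whenever $|s|\le n<|t|$ and $t(n)=1$. This p.o. is $\sigma$-centered. Its generic set $X$ is infinite and almost contained in every member of $W$.

A *filter datum* over $B$ is a pair $(\mathcal A,w)$ such that:

- $\mathcal A\subseteq B^\omega$ is closed under finite meets and contains all cofinite sets;
- $w:\mathcal A\to B$ preserves finite meets and sends cofinite sets to $1$;
- $w(x)\le\|x\text{ is infinite}\|$ for all $x\in\mathcal A$.

It determines a name $\dot W$ for the filter base $\{x[G];\ x\in\mathcal A,\ w(x)\in G\}$. Given a system on $B$, we say that the datum *reflects from $\gamma$* iff for all $\alpha\ge\gamma$:

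(R1) $w(x)\in B_\alpha$ for all $x\in\mathcal A\cap B_\alpha^\omega$;

(R2) whenever $x\in\mathcal A$ and $0<p\le w(x)$, there is an $\alpha$-retraction $\rho$ with $\rho x\in\mathcal A$ and $\rho(p)\wedge w(\rho x)>0$.

Note that (III) gives reflection from $\gamma$ if $\mathcal A\subseteq B_\gamma^\omega$ and $\mathrm{ran}(w)\subseteq B_\gamma$.

**Lemma.** *If $(\mathcal A,w)$ reflects from $\gamma$, the system extends to $B'=r.o.(B*\mathbb M(\dot W))$. Moreover, for each $\alpha<\gamma$, the generic set $X$ is $\alpha$-marked in the new system and in all its extensions.*

*Proof.* Let $[s,x]\in B'$ be the value of "$w(x)\in G$ and $(s,x[G])$ belongs to the generic filter". The elements $p\wedge[s,x]$ with $0<p\le w(x)$ are nonzero and dense in $B'$. For $s\subseteq t$ put
$$e(s,t,x)=\bigwedge\{x(n);\ |s|\le n<|t|,\ t(n)=1\}.$$
Then
$$[s,x]\wedge[t,y]=e(s,t,x)\wedge[t,x\wedge y].\tag{7.1}$$
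If $s$ and $t$ are incomparable, this meet is $0$.

*The rows.* For $\alpha\ge\gamma$ let
$$P_\alpha=\{p\wedge[s,x];\ p\in B_\alpha,\ s\in2^{<\omega},\ x\in\mathcal A\cap B_\alpha^\omega\}.$$
By (7.1) it is closed under finite meets. Let $b=p\wedge[s,x]$ with $0<p\le w(x)$, and take $\rho$ as in (R2). We claim that $b'=\rho(p)\wedge[s,\rho x]$ is a reduction of $b$ in $P_\alpha$.

It is nonzero by (R2). Let $q\wedge[t,y]$ be a nonzero element of $P_\alpha$ below $b'$. By (7.1) and (R1) we may assume $s\subseteq t$ and $q\le w(y)$. By (7.1) again,
$$0<q\wedge\rho(p)\wedge e(s,t,\rho x)=\rho\big(q\wedge p\wedge e(s,t,x)\big).$$
So $r=q\wedge p\wedge e(s,t,x)$ is nonzero, and $r\le w(x\wedge y)$. Hence $q\wedge[t,y]\wedge b=r\wedge[t,x\wedge y]>0$, which proves the claim.

By (B), the joins of subsets of $P_\alpha$ form a complete subalgebra $B'_\alpha\supseteq B_\alpha$. By the ccc, these algebras have union $B'$.

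*The retractions.* For $t\in T=2^{<\omega}$, the conditions $(t,A)$ with $A\in W$ form a centered set. A $B$-name for an ultrafilter on $r.o.(\mathbb M(\dot W))$ containing them gives a retraction $\pi_t$ of $B'$ onto $B$ with $\pi_t([t,x])=w(x)$. By (7.1),
$$\pi_t(p\wedge[s,x])\ge p\wedge e(s,t,x)\qquad\text{if }s\subseteq t\text{ and }p\le w(x).\tag{7.2}$$
In particular, every nonzero element survives some $\pi_t$. As $W$ contains the cofinite sets, $\pi_tX$ is the finite set $t^{-1}\{1\}$.

Identify $X$ with its characteristic function, and take $u$ for the filter base of the sets $\{X{\restriction}n;\ n\ge m\}$, $m\in\omega$. Let $\alpha\ge\gamma$, let $\rho$ be an $\alpha$-retraction, and suppose $p\le w(x)$ and $\rho x\in\mathcal A$. Then
$$\rho^*(p\wedge[s,x])\ge\rho(p)\wedge[s,\rho x].\tag{7.3}$$
Indeed, suppose the right side is in the generic filter, and let $t=X{\restriction}n$ with $n\ge|s|$. Then $\rho(p)\wedge e(s,t,\rho x)$ is in the generic filter. By (7.2), so is $\rho\pi_t(p\wedge[s,x])$. Now use 1.4(ii).

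Applied to elements of $P_\alpha$, (7.3) gives (i) of 1.5. Together with (R2), it gives (ii). So the system extends.

*Marking.* The maps $\rho^*$ fix $X$, and the maps $\rho\pi_t$ send it to finite sets. The construction in 1.3 therefore gives $O(X)\subseteq\{X\}\cup[\omega]^{<\omega}$. Let $\alpha<\gamma$. In any extension, $X$ has the same hull and is moved by some $\alpha$-retraction. So $X$ is not a name over row $\alpha$, and every $\alpha$-retraction moves it. Hence $X$ is $\alpha$-marked. $\square$

**1.8** *Limit stages.* Let $B^\xi$ be the complete algebras of a finite support iteration of ccc p.o.s. Suppose that systems on $B^\xi$ are given for $\xi<\delta$, each extending the earlier ones.

For a limit $\eta\le\delta$, an *$\alpha$-thread below $\eta$* is the union of an increasing sequence $\langle\rho^\xi;\ \xi_0\le\xi<\eta\rangle$, where $\rho^\xi$ is an $\alpha$-retraction of $B^\xi$. We call the sequence of systems a *chain* iff, for all $\alpha$ and all limit $\eta<\delta$, every $\alpha$-thread below $\eta$ extends to an $\alpha$-retraction of $B^\eta$.

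**Theorem.** *Every chain of limit length $\delta$ can be continued by a system on $B^\delta$. If $\mathrm{cf}(\delta)>\omega$, each of its rows is the union of the corresponding earlier rows.*

*Proof.* Put $A=\bigcup_{\xi<\delta}B^\xi$ and $A_\alpha=\bigcup_{\xi<\delta}B^\xi_\alpha$. An $\alpha$-thread below $\delta$ is a retraction of $A$ onto $A_\alpha$. By recursion, every $\alpha$-retraction of any $B^\xi$ extends to such a thread.

So for each nonzero $b\in A$ there is an $\alpha$-thread $\rho$ with $\rho(b)>0$. Then $\rho(b)$ is a reduction of $b$ in $A_\alpha$: if $a\in A_\alpha$ and $0<a\le\rho(b)$, then $\rho(a\wedge b)=a>0$. As $A$ is dense in $B^\delta$, fact (B) gives a complete subalgebra $B^\delta_\alpha$ in which $A_\alpha$ is dense. By the ccc these algebras satisfy (I).

If $\mathrm{cf}(\delta)>\omega$, then $B^\delta=A$, $B^\delta_\alpha=A_\alpha$, and every name already has a hull. The threads witness (III), and we are done.

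Otherwise, fix an increasing sequence $\langle\xi_n\rangle$ cofinal in $\delta$. By (A), choose retractions $\pi_n$ of $B^\delta$ onto $B^{\xi_n}$. Take $u$ from 1.4 for $\gamma=0$ and the cofinite filter on $\omega$. For an $\alpha$-thread $\rho$ put
$$\rho^*(b)=u(\langle\rho\pi_n(b);\ n\in\omega\rangle).$$
This is a homomorphism into $B^\delta_\alpha$. It extends $\rho$, since for $b\in A$ the sequence is eventually constant. By (C) it is the identity on $B^\delta_\alpha$.

Finally, $\rho^*y$ is determined by an element of $\prod_nO(\pi_ny)$, and this set has size $\le\kappa$. So 1.3 applies, with $D=\bigcup_{\xi<\delta}(B^\xi)^\omega$. $\square$

## §2 Adding meager sets and unsplit reals

**2.1 Lemma.** *Let finitely many systems on $B$ be given, possibly of different lengths. Let $S$ be a set of names for elements of $\omega^\omega$. Then there is a filter datum $(\mathcal A,w)$ with $|\mathcal A|\le|S|+\kappa$ which reflects from $0$ in all the systems, and such that $\mathbb M(\dot W)$ makes $S$ meager.*

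*Proof.* Identify $\omega$ with $\omega\times\omega$. Say that a name $x$ has *height $\le k$* iff it is forced to omit at most $k$ points from the $n$th column for every $n\ge k$. This means that
$$x(n,m_0)\vee\dots\vee x(n,m_k)=1\qquad\text{whenever }n\ge k\text{ and }m_0<\dots<m_k .$$
These are finite Boolean equations, so no homomorphism increases the height. The names of finite height are closed under finite meets and are forced to be infinite. They include the cofinite sets, the complements of columns, and the complements of graphs of functions.

Start with the cofinite sets, the complements of columns, and the complements of the graphs of members of $S$. Let $\mathcal A$ be the closure of this family under finite meets and under the retractions of all the given systems. Let $w$ be constantly $1$. Then (R1) is trivial, and (R2) follows from (III).

The generic set $X$ is infinite and meets each column finitely. Hence the set of functions whose graph has finite intersection with $X$ is meager. It contains all members of $S$. $\square$

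In this lemma every retraction respects the filter. For an ultrafilter we must arrange that enough of them do.

**2.2 Theorem.** *Let a system on $B$ be given. Let $\gamma<\mu$, and let $S\subseteq B^\omega$ and $F\subseteq B_\gamma^\omega$ have size $\le\kappa$. Suppose it is forced that all finite intersections of members of $F$ are infinite. Then there is a filter datum $(\mathcal A,w)$ with $|\mathcal A|\le\kappa$ which reflects from $\gamma$, and whose generic set is split by no member of $S$ and is almost contained in every member of $F$.*

*Proof.* Let $\mathcal A$ be the least Boolean subalgebra of $B^\omega$ which contains $S$, $F$ and the finite sets, and is closed under all $\alpha$-retractions. Then $|\mathcal A|\le\kappa$. Put $\mathcal A_\delta=\mathcal A\cap B_\delta^\omega$.

By recursion on $\delta\in[\gamma,\mu)$ we choose $B_\delta$-names $\dot U_\delta$ for nonprincipal ultrafilters on $\omega$. Writing $w_\delta(x)=\|x\in\dot U_\delta\|$ for $x\in\mathcal A_\delta$, we require for all $\alpha\in[\gamma,\delta]$:

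$(1_\delta)$ $w_\delta$ extends $w_\alpha$;

$(2_\delta)$ if $x\in\mathcal A_\delta$, $p\in B_\delta$ and $0<p\le w_\delta(x)$, then $\rho(p)\wedge w_\alpha(\rho x)>0$ for some $\alpha$-retraction $\rho$.

For $\alpha=\delta$ both hold automatically. Let $\dot U_\gamma$ name any nonprincipal ultrafilter containing $F$.

Now let $\delta>\gamma$. For $\alpha\in[\gamma,\delta)$, call a pair $(p,x)$ with $0<p\in B_\delta$ and $x\in\mathcal A_\delta$ *$\alpha$-bad* iff
$$\rho(p)\wedge w_\alpha(\rho x)=0\quad\text{for every }\alpha\text{-retraction }\rho .$$
This property is preserved when $p$ is strengthened. We need to know that there is no finite cover by bad sets.

**2.3 Main Claim.** *Suppose that $(p,x_l)$ is $\alpha_l$-bad for each $l\le k$. Then there is no $n_0$ such that $p\Vdash\omega\setminus n_0\subseteq x_0\cup\dots\cup x_k$.*

*Proof.* Assume $p\le\bigvee_lx_l(n)$ for all $n\ge n_0$. Let $\alpha=\max_l\alpha_l$, and choose an $\alpha$-retraction $\rho$ with $\rho(p)>0$. Then $\rho(p)\le\bigvee_l(\rho x_l)(n)$ for all $n\ge n_0$. So $\rho(p)$ forces that the sets $\rho x_l$ cover a cofinite set. Hence, for some $l$,
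$$q=\rho(p)\wedge w_\alpha(\rho x_l)>0 .$$
By $(2_\alpha)$ there is an $\alpha_l$-retraction $\rho'$ with $\rho'(q)\wedge w_{\alpha_l}(\rho'\rho x_l)>0$. But $\rho'\rho$ is an $\alpha_l$-retraction, and $\rho'\rho(p)\ge\rho'(q)$. This contradicts the badness of $(p,x_l)$. $\square$

**2.4** *End of the proof of 2.2.* In $V^{B_\delta}$, let $J$ be the ideal generated by the finite sets and by all $x[G]$ such that $(p,x)$ is $\alpha$-bad for some $p\in G$ and some $\alpha\in[\gamma,\delta)$. By 2.3, $J$ is proper. Let $\dot U_\delta$ name an ultrafilter disjoint from $J$.

If $0<p\le w_\delta(x)$, then $(p,x)$ is not $\alpha$-bad, since otherwise $p$ would force $x\in J$. This is $(2_\delta)$.

For $(1_\delta)$, let $x\in\mathcal A_\alpha$. Every $\alpha$-retraction fixes $x$ and $w_\alpha(x)$. So either $w_\alpha(x)=1$ or $(-w_\alpha(x),x)$ is $\alpha$-bad. In both cases $w_\delta(x)\le w_\alpha(x)$. The same argument applies to $-x$, and therefore $w_\delta(x)=w_\alpha(x)$.

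This completes the recursion. The union $w=\bigcup_\delta w_\delta$ is a homomorphism on $\mathcal A$, and $(\mathcal A,w)$ is a filter datum. It satisfies (R1) by construction. It satisfies (R2) because any given $p$ and $x$ lie in one row. Finally, $W$ contains every member of $F$, and it contains each member of $S$ or its complement. $\square$

## §3 Separating the cardinals

**3.1** Consider a triple $R=(\mathcal X,\mathcal Y,\sqsubset)$. Let $\mathfrak b(R)$ be the least size of a subset of $\mathcal X$ with no $\sqsubset$-bound in $\mathcal Y$. Let $\mathfrak d(R)$ be the least size of a subset of $\mathcal Y$ containing a bound for each element of $\mathcal X$. We use five triples, all absolute between transitive models. Null and meager sets are given by Borel codes.

| | $\mathcal X$ | $\mathcal Y$ | $x\sqsubset y$ | $\mathfrak b(R)$ | $\mathfrak d(R)$ |
|---|---|---|---|---|---|
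| $R_0$ | $\omega^\omega$ | $\omega^\omega$ | $x\le^*y$ | $\mathfrak b$ | $\mathfrak d$ |
| $R_1$ | null sets | null sets | $x\subseteq y$ | $\mathrm{add}(\mathcal N)$ | $\mathrm{cof}(\mathcal N)$ |
| $R_2$ | null sets | $2^\omega$ | $y\notin x$ | $\mathrm{cov}(\mathcal N)$ | $\mathrm{non}(\mathcal N)$ |
| $R_3$ | $\mathcal P(\omega)$ | $[\omega]^\omega$ | $x$ does not split $y$ | $\mathfrak s$ | $\mathfrak r$ |
| $R_4$ | $\omega^\omega$ | meager sets | $x\in y$ | $\mathrm{non}(\mathcal M)$ | $\mathrm{cov}(\mathcal M)$ |

Fix a ccc forcing and an uncountable regular $\tau$. A *$\tau$-witness* for $R$ is a sequence $\langle\dot x_j;\ j<\tau\rangle$ of names for elements of $\mathcal X$ with the following property: for every name $\dot y$ for an element of $\mathcal Y$ there is $j_0<\tau$ such that $\Vdash\dot x_j\not\sqsubset\dot y$ for all $j\in[j_0,\tau)$.

We quote the classical preservation theorem of Judah and Shelah [JS], Brendle [Br] and Kamburelis [Ka]. See also [GKS, §1], where witnesses are called linear cofinally unbounded families.

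**3.2 Fact.** *Let $\theta\le\tau\le\lambda$ be uncountable regular cardinals. Consider a finite support iteration of ccc p.o.s whose first $\lambda$ iterands are Cohen forcing.*

(i) *If each iterand is forced to have size $<\theta$, or to be $\sigma$-centered, or to be a subalgebra of the random algebra, then $R_1$ has a $\tau$-witness.*

(ii) *If each iterand is forced to have size $<\theta$ or to be $\sigma$-centered, then $R_2$ has a $\tau$-witness.*

(iii) *If each iterand is forced to have size $<\theta$, then $R_4$ has a $\tau$-witness.*

**3.3** *Towards the proof of Theorem 3.* Assume GCH, and fix cardinals as in the theorem. Put $\tau_{-1}=\lambda_c$ and $\tau_k=\tau_{k-1}^+$ for $0\le k\le8$. Let
$$\nu=\tau_1,\qquad\kappa=\tau_4,\qquad\lambda=\tau_8 .$$
Then $\kappa^\nu=\kappa$ and $\lambda^{\tau_6}=\lambda$.

We define a finite support iteration of length $\lambda+\lambda$, together with five chains of systems on its algebras:
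$$\mathcal S_4^+,\quad\mathcal S_5^+,\quad\mathcal S_5^-,\quad\mathcal S_6^+,\quad\mathcal S_6^- .$$
The system $\mathcal S_k^\pm$ has length $\tau_k$. All five chains begin with the trivial system on $\{0,1\}$. At limit stages we use 1.8.

At each stage $\xi<\lambda$ we add a Cohen real $X_\xi\subseteq\omega$. Cohen forcing is equivalent to $\mathbb M(W)$ for the cofinite filter, and either $X_\xi$ or $\omega\setminus X_\xi$ may be regarded as its generic set. We extend $\mathcal S_k^+$ by applying 1.7 to $X_\xi$, and $\mathcal S_k^-$ by applying it to $\omega\setminus X_\xi$. In both cases we take $\gamma=\xi+1$ if $\xi<\tau_k$, and $\gamma=0$ otherwise. Consequently:

$(\dagger)$ for $\xi<\tau_k$, the name $X_\xi$ is $\xi$-marked in $\mathcal S_k^+$, and $\omega\setminus X_\xi$ is $\xi$-marked in $\mathcal S_k^-$ ($k=5,6$), at all later stages.

At each remaining stage we carry out a task of one of four kinds.

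(T1) *Given fewer than $\tau_0$ names for null sets, make their union null.* We use the restriction of amoeba forcing to an elementary submodel of size $<\tau_0$ containing these sets. It is $\sigma$-linked, and all five systems extend by 1.6.

(T2) *Given fewer than $\tau_2$ names for null sets, add a real outside their union.* We use the restriction of the random algebra to an elementary submodel of size $\le\nu$ containing these sets. Again 1.6 applies.

(T3) *Given $S$, $\gamma$ and $F$ as in 2.2 for $\mathcal S_4^+$, force with the resulting $\mathbb M(\dot W)$.* The datum reflects from $\gamma$ in $\mathcal S_4^+$. It has size $\le\kappa<\tau_5$, so in each of the other four systems it lies in one row and reflects from that row. All five systems extend by 1.7.

(T4) *Given fewer than $\tau_7$ names for elements of $\omega^\omega$, make them a meager set.* We use 2.1 and 1.7. The iterand has size $\le\tau_6$.

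All the algebras have size $\le\lambda$, and there are at most $\lambda$ tasks at each stage. Every task concerning the final algebra is a task at all sufficiently late stages. For the rows in (T3), this uses the last clause of 1.8. By the usual bookkeeping we arrange that all these tasks are carried out.

Let $B$ be the final algebra, and let $B_\alpha$ ($\alpha<\kappa$) be the rows of the final system $\mathcal S_4^+$. Put
$$k(1)=0,\qquad k(2)=2,\qquad k(3)=5,\qquad k(4)=7 .$$

**3.4 Lemma.** *$B$ is ccc, $|B^\omega|=\lambda$, and the following hold.*

(a) *For $1\le i\le4$, $B$ forces $\mathfrak b(R_i)\ge\tau_{k(i)}$.*

(b) *For $1\le i\le4$, $R_i$ has a $\tau_{k(i)}$-witness and a $\tau_{k(i)+1}$-witness.*

(c) *$R_0$ has a $\tau_k$-witness for $k=4,5,6$.*

(d) *For $\alpha<\kappa$, any set of at most $\kappa$ many $B_\alpha$-names for elements of $\omega^\omega$ is forced to be bounded.*

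*Proof.* Part (a) is ensured by (T1)–(T4).

For $i=1,2,4$, part (b) is 3.2 with $\theta=\tau_{k(i)}$. For $i=3$, let $k\in\{5,6\}$, and let $z$ name an infinite set. For all large $\xi<\tau_k$, the name $z$ lies over row $\xi$ of both $\mathcal S_k^+$ and $\mathcal S_k^-$. By $(\dagger)$ and 1.2(i), $z$ is forced to be almost contained neither in $X_\xi$ nor in its complement. So $\langle X_\xi;\ \xi<\tau_k\rangle$ is a witness.

For (c), use $\mathcal S_k^+$ and 1.2(ii) in the same way. The increasing enumerations of the $X_\xi$, $\xi<\tau_k$, form a witness.

For (d), we may assume that the functions are increasing. Identify $\omega$ with $\omega\times\omega$. Let $F$ consist of names for the sets $\{(n,m);\ m>f(n)\}$, for the given functions $f$, and the sets $\{(n,m);\ n\ge l\}$, for $l\in\omega$. By (T3) with $\gamma=\alpha$, there is an infinite $X$ almost contained in all these sets. For each $l$ choose $(n,m)\in X$ with $n\ge l$, and put $g(l)=m$. Then $g$ dominates every given $f$. $\square$

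In particular, $B$ itself forces $\mathfrak b<\mathfrak s<\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)$. To separate the right half of the diagram we pass to a subalgebra.

**3.5** *The submodel.* Put
$$(\chi_0,\dots,\chi_8)=(\lambda_1,\lambda_1',\lambda_2,\lambda_2',\chi,\lambda_3,\lambda_3',\lambda_4,\lambda_4').$$
For $1\le i\le4$ we then have
$$\chi_{k(i)}=\lambda_i=\min_{k\ge k(i)}\chi_k,\qquad\chi_{k(i)+1}=\lambda_i'=\max_{k\ge k(i)}\chi_k.\tag{5.1}$$

For each $i\le4$, enumerate as $\langle\dot x^i_\eta;\ \eta<\lambda\rangle$ all names in $B^\omega$ for elements of the set $\mathcal X$ of $R_i$. Let $\Theta$ be large and regular. Let $Z$ be the finite set consisting of $B$, the sequences $\langle B_\alpha\rangle$ and $\langle X_\xi\rangle$, these enumerations, the witnesses from 3.4, and the cardinals $\tau_k$.

**Lemma.** *There is $N\prec H(\Theta)$ of size $\lambda_c$ such that $N^\omega\subseteq N$, $Z\cup\lambda_c\subseteq N$, and $N\cap\tau_k$ has cofinality $\chi_k$ for each $0\le k\le8$.*

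*Proof.* Start with $M_9=H(\Theta)$ and $Z_9=Z$. Suppose that $M_{k+1}\prec H(\Theta)$ is countably closed and includes $\tau_k\cup Z_{k+1}$, where $|Z_{k+1}|\le\lambda_c$.

Build an increasing chain, of length $\chi_k$, of countably closed elementary submodels of $M_{k+1}$ of size $\tau_{k-1}$. Each model is to include $\tau_{k-1}\cup Z_{k+1}$ and to contain an ordinal below $\tau_k$ which exceeds all ordinals below $\tau_k$ in the earlier models. This is possible because $\tau_{k-1}^\omega=\tau_{k-1}$.

The union $M_k$ is countably closed and has size $\tau_{k-1}$, and $M_k\cap\tau_k$ has cofinality $\chi_k$. Choose a cofinal subset $C_k$ of $M_k\cap\tau_k$ of size $\chi_k$, and put $Z_k=Z_{k+1}\cup C_k$.

Finally let $N=M_0$. For every $k$ we have $C_k\subseteq N\subseteq M_k$, so $N$ is as required. $\square$

**3.6 Lemma.** *Let $0\le k\le m\le8$, and let $\mathcal I=N\cap[\tau_m]^{<\tau_k}$.*

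(i) *Every subset of $N\cap\tau_m$ of size $<\min\{\chi_k,\dots,\chi_m\}$ is included in a member of $\mathcal I$.*

(ii) *$N\cap\tau_m$ is covered by at most $\max\{\chi_k,\dots,\chi_m\}$ members of $\mathcal I$.*

*Proof.* We use induction on $m$. For $m=k$, the ordinals in $N\cap\tau_k$ belong to $\mathcal I$, and both statements follow from 3.5.

Let $m>k$. For each nonzero $\beta\in N\cap\tau_m$, choose a surjection $f_\beta:\tau_{m-1}\to\beta$ in $N$. It maps $N\cap\tau_{m-1}$ onto $N\cap\beta$.

A set as in (i) is included in one such $\beta$. Choose preimages of its elements in $N\cap\tau_{m-1}$, cover them by the induction hypothesis, and apply $f_\beta$.

For (ii), apply $f_\beta$ to the members of the cover given by the induction hypothesis, letting $\beta$ range over a cofinal subset of $N\cap\tau_m$ of size $\chi_m$. $\square$

**3.7** *Proof of Theorem 3.* We force with $B^*=B\cap N$. Since $B$ is ccc and $N$ is countably closed, $B^*$ is a complete subalgebra of $B$, and $(B^*)^\omega=B^\omega\cap N$. The relations of 3.1 are absolute, so statements about them have the same Boolean values in $B^*$ and in $B$.

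*The continuum.* There are $\lambda_c$ names in $B^\omega\cap N$. They include the distinct Cohen reals $X_\xi$, $\xi<\lambda_c$. Hence $\mathfrak c=\lambda_c$.

*Bounds from witnesses.* Let $\langle\dot x_j;\ j<\tau_k\rangle\in N$ be a witness for $R$. For each name $\dot y\in N$, the corresponding $j_0$ can be found in $N$. So if $C$ is cofinal in $N\cap\tau_k$ and has order type $\chi_k$, then $\langle\dot x_j;\ j\in C\rangle$ is a $\chi_k$-witness for $B^*$. Its terms form an unbounded set, and fewer than $\chi_k$ elements of $\mathcal Y$ cannot bound all of them. Thus $B^*$ forces
$$\mathfrak b(R)\le\chi_k\le\mathfrak d(R).$$
By 3.4(b), 3.4(c) and (5.1), it forces
$$\mathfrak b(R_i)\le\lambda_i,\qquad\mathfrak d(R_i)\ge\lambda_i'\qquad(1\le i\le4),$$
$$\mathfrak b\le\min\{\chi,\lambda_3\},\qquad\mathfrak d\ge\max\{\chi,\lambda_3'\}.$$

*The opposite bounds for $1\le i\le4$.* Let $a\in N\cap[\lambda]^{<\tau_{k(i)}}$. By 3.4(a) and elementarity, there is a name $\dot y_a\in N$ which is forced to bound all $\dot x^i_\eta$, $\eta\in a$. The $B^*$-names for elements of $\mathcal X$ are the $\dot x^i_\eta$ with $\eta\in N$.

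By 3.6(i) and (5.1), any set of fewer than $\lambda_i$ of these names is bounded by one $\dot y_a$. By 3.6(ii), some family of at most $\lambda_i'$ names $\dot y_a$ contains a bound for each of them. Hence $\mathfrak b(R_i)\ge\lambda_i$ and $\mathfrak d(R_i)\le\lambda_i'$.

*The opposite bounds for $R_0$.* Let $\alpha\in N\cap\kappa$ and $a\in N\cap[\lambda]^{<\tau_5}$. By 3.4(d) and elementarity, there is a name $\dot y_{\alpha,a}\in N$ dominating all $\dot x^0_\eta$, $\eta\in a$, which are $B_\alpha$-names.

Each name in $N$ is a $B_\alpha$-name for some $\alpha\in N\cap\kappa$, and $N\cap\kappa$ has cofinality $\chi$. So by 3.6(i), any set of fewer than $\min\{\chi,\lambda_3\}$ names in $N$ is dominated by one $\dot y_{\alpha,a}$. Letting $\alpha$ range over a cofinal set of size $\chi$, and $a$ over the cover from 3.6(ii), we obtain a dominating family of size at most $\max\{\chi,\lambda_3'\}$. $\square$

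**3.8** *Proofs of Theorems 1 and 2.* Take all the inequalities in Theorem 3 strict, with $\aleph_1<\lambda_1$. For Theorem 1 arrange $\lambda_2<\chi<\lambda_3$. For Theorem 2 arrange $\lambda_3'<\chi<\lambda_2'$, so that $\mathfrak r<\mathfrak d$ is forced. ZFC proves $\min\{\mathfrak u,\mathfrak d\}\le\mathfrak r\le\mathfrak u$, the first inequality being due to Aubrey [Au]. Hence $\mathfrak u=\mathfrak r$ in that model. $\square$

## §4 Concluding remarks

**4.1** The following observation, which is presumably folklore, shows why $(*)$ is unsuitable for increasing $\mathfrak s$.

**Proposition.** *A p.o. with a height function satisfying $(*)$ adds no infinite set which is unsplit by all sets of $V$.*

*Proof.* Suppose $\dot X$ names such a set. Let $K_{m,n}$ consist of all $A\subseteq\omega$ such that some condition of height $\le m$ forces $\dot X\setminus n\subseteq A$.

Given $k\ge n$, apply $(*)$ to a maximal antichain deciding $\min(\dot X\setminus k)$. We obtain $k'$ such that every member of $K_{m,n}$ meets $[k,k')$. So $K_{m,n}$ is nowhere dense. But every set, or its complement, belongs to some $K_{m,n}$. This contradicts the Baire category theorem. $\square$

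**4.2** In 3.5 each of $R_1,\dots,R_4$ is assigned two cardinals $\tau_k$, while $R_0$ has only $\tau_4$ to itself. This is why $\mathfrak d=\mathfrak r$ in Theorem 1 and $\mathfrak b=\mathfrak s$ in Theorem 2. A second such cardinal below $\mathfrak s$ is excluded by an argument going back to Blass and Mildenberger [BM].

Let $\mu_0<\mu_1$ be regular. Let $\langle f_\alpha;\ \alpha<\mu_0\rangle$ and $\langle g_\beta;\ \beta<\mu_1\rangle$ be sequences of increasing functions such that no function dominates cofinally many terms of either sequence. As the functions are increasing, the same holds for domination on any infinite set $y$.

Suppose $y$ is split by none of the sets $\{n;\ f_\alpha(n)>g_\beta(n)\}$. Then each $g_\beta$ is dominated on $y$ by some $f_\alpha$. One $\alpha$ serves for $\mu_1$ many $\beta$, a contradiction. Hence $\mathfrak s\le\mu_1$.

We do not know the answer to the following.

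**Question 1.** *Is Cichoń's maximum consistent with $\mathfrak b<\mathfrak s$ and $\mathfrak r\ne\mathfrak d$?*

**4.3** We used $\mathrm{cov}(\mathcal N)\le\mathfrak b$ in order to treat the random iterands as small p.o.s in 1.6. The random algebra has a height function satisfying $(*)$ by [BrJ, 1.10], which suggests that this restriction can be lifted.

**Question 2.** *Can systems be extended through large subalgebras of the random algebra, so as to obtain Theorem 1 with $\mathfrak b<\mathrm{cov}(\mathcal N)$?*
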